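# How much a far environment protects a qubit: exact results for nested kicked Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central qubit is coupled to a near spin environment, which is coupled with strength $\gamma$ to a far one. Simulations of kicked Ising chains indicate that raising $\gamma$ slows the decoherence of the qubit. We prove this effect for interacting near environments of any finite size, and determine its limits. For a self-dual far chain, the purity ratio $(1-P)/P$ lies between $\tan^2\gamma$ and $\cot^2\gamma$ times its value at $\gamma=\pi/4$. This holds for all times, couplings and near environments, both factors are optimal, and the loss of concurrence obeys the same bounds. For a weakly coupled qubit, the purity in the high-fidelity regime converges to a strictly increasing profile in $\gamma$, and the decay rate is of order $\cot^2\gamma$. For finite far chains that are not self-dual, sufficiently many connections reduce the purity loss by any prescribed factor.

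## 1. Introduction

A quantum memory touches only a small part of its surroundings, the *near environment*. That part is exposed to a *far environment*, with which the memory does not interact. Does the second coupling help the memory? If so, by how much, and for which environments?

Protection is known for very strong dissipation [1] and, in random matrix models, for weak coupling between the environments [2]. For the intermediate range, Gorin, Moreno and Seligman derived an integral equation from a Born–Markov approximation and a random matrix average, and solved it numerically [3]. Torres and Seligman covered all couplings exactly for a Jaynes–Cummings model, where the near environment is one oscillator obeying a Lindblad equation [4].

González-Gutiérrez, Villaseñor, Pineda and Seligman [5] studied the intermediate range for many-body environments. In simulations of chaotic kicked Ising chains, mainly with six near and ten far spins, they found that a larger $\gamma$ preserves purity and concurrence for longer. They also found a square-root scaling with the number of connections, and three unexplained types of dependence on $\gamma$. They left open whether large environments reach a decoherence-free limit.

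Our aim is to replace this evidence by theorems. Let $\lambda$ be the coupling of the qubit to the near environment.

- Theorem 1 gives the functional form of the purity in $\gamma$, with optimal bounds, for every $\lambda$, every time and every near environment. Theorem 4 extends the bounds to concurrence.
- Theorem 2 proves the protection at small $\lambda$. The decoherence time grows from order $1/\lambda$ to order $\tan^2\gamma/\lambda^2$, and the crossover is strictly monotonic in the high-fidelity regime.
- Theorem 3 proves protection by an arbitrary factor with the Ising coupling and field of [5] in both environments, both finite.

Theorems 1, 2 and 4 take the far chain to be self-dual [6, 7]. Lerose, Sonner and Abanin showed that such a chain is an exactly Markovian dephasing bath [8], and we build on this. The mechanism behind Theorem 2 is the motional narrowing of Anderson and Kubo [9]. The polynomial dependence of noisy dynamics on a damping factor is familiar from Pauli-path expansions (see e.g. [10]). What we add is the use of complex damping factors to get bounds independent of size and time, a monotonicity proof with a universal constant, and an estimate valid away from self-duality.

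Section 2 sets up the model and traces out the far environment. Section 3 treats one central qubit and section 4 a Bell pair. Section 5 collects the conclusions and what remains open.

## 2. The model

### 2.1. The kicked Ising system

Write $Z_j=\sigma_z^j$. One period of the kicked Ising model [11] on a graph is
$$
U=KI,\qquad I=\exp\Big(-i\sum_{j>k}J_{jk}Z_jZ_k\Big),\qquad K=\prod_j e^{-i\vec b_j\cdot\vec\sigma^j}.
$$
A kick rotates the Bloch sphere by some $R\in SO(3)$, and we set $r=R_{zz}$. For a homogeneous chain with coupling $J$, define
$$
\eta=(1-r^2)\sin^2 2J .
$$
The chain is *self-dual* if $\eta=1$. This condition leaves the longitudinal field free, and the self-dual family is a standard model of many-body quantum chaos [7]. The parameters of [5] are $J=1$ and $\vec b=(1,0,1)$, which give $r=\cos^2\sqrt2$ and $\eta\approx0.83$.

We write $\langle X\rangle$ for the normalized trace, $\langle X,Y\rangle=\langle X^\dagger Y\rangle$ and $\|X\|^2=\langle X,X\rangle$. The operator norm is $\|X\|_\infty$, and $X\circ Y=(XY+YX)/2$.

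### 2.2. Two nested environments

The near environment is any finite kicked Ising graph, with Floquet operator $U_{\rm e}$. The central qubit couples through $\lambda Z_{\rm c}Z$ to one near spin, the *probed spin*, whose $\sigma_z$ we call $Z$.

The far environment is a homogeneous open chain. It is attached by $\nu$ *links* $\gamma Z_jZ_k$, of which $\nu_j$ end on the near spin $j$. We call $j$ *linked* if $\nu_j>0$. Both environments start maximally mixed, which is the average of the random states used in [5].

The links are *separated up to time $t$* if their far ends are more than $2t$ sites apart and at least $t$ sites from the right end of the chain. For a single link this only asks that the chain be long enough.

Expand the evolution of the density matrix in the eigenvalues of the $Z_j$ of the near spins. A link at far site $k$ then sees a forward history $s$ and a backward history $s'$, both in $\{\pm1\}^t$. Let $Z_k(n)$ be the Heisenberg operator of the isolated far chain, supported on $[k-n,k+n]$, and put
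$$
B_n(s)=e^{-i\gamma s_{n-1}Z_k(n-1)}\cdots e^{-i\gamma s_0Z_k(0)},\qquad F_n=\langle B_n(s)B_n(s')^\dagger\rangle .
$$
Separated links involve disjoint supports. The trace over the far chain is therefore a product of factors $F_t$, one per link.

**Lemma 1.** *If $s=s'$, then $F_t=1$. Otherwise*
$$
|F_t|^2\le 1-\eta^{t-1}\sin^22\gamma . \tag{1}
$$
*If $\eta=1$, then $F_t=(\cos2\gamma)^{d}$, where $d$ is the number of times at which $s$ and $s'$ differ.*

The last statement is the result of [8]. The following argument gives both.

*Proof.* We claim that $Z_k(n)=A_n+A_n'Z_{k+n}$, where $A_n$ and $A'_n$ act on sites to the left of $k+n$ and $\|A_n'\|^2=\eta^n$. This holds for $n=0$.

In the next period, the kick turns $Z_{k+n}$ into $rZ_{k+n}+\sqrt{1-r^2}\,X$, with $X$ a transverse Pauli operator. The bond to the right turns $X$ into $X(\cos2J-i\sin2J\,Z_{k+n}Z_{k+n+1})$. No other gate extends the support to site $k+n+1$. Hence $\|A'_{n+1}\|^2=\eta\|A_n'\|^2$, which proves the claim. It follows that $A_n$ is Hermitian with $\|A_n\|^2=1-\eta^n$.

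If $s_n=s_n'$, then $F_{n+1}=F_n$. If not, we use that $B_n(s)B_n(s')^\dagger$ acts trivially on site $k+n$ to obtain
$$
F_{n+1}=\big\langle(\cos2\gamma\mp i\sin2\gamma\,A_n)\,B_n(s)B_n(s')^\dagger\big\rangle .
$$
The Cauchy–Schwarz inequality at the last such $n$ gives (1). For $\eta=1$ we have $A_n=0$, so $F_{n+1}=F_n\cos2\gamma$. ∎

By a *self-dual far environment* we mean that $\eta=1$ and that the links are separated up to all times considered. Equivalently, each link has its own semi-infinite chain. By Lemma 1, one period of the remaining system is then its unitary evolution preceded by
$$
D_q=q^{\mathcal N},\qquad q=\cos2\gamma,\qquad \mathcal NX=\tfrac12\sum_j\nu_j\,(X-Z_jXZ_j). \tag{2}
$$
The map $\mathcal N$ is self-adjoint with spectrum in $\{0,\dots,\nu\}$. So $D_q$ is a polynomial in $q$, and it is a contraction for $\|\cdot\|$ for every *complex* $q$ with $|q|\le1$. The strongest coupling is $\gamma=\pi/4$, where $q=0$.

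### 2.3. Measures of decoherence and entanglement

We use the purity $P(t,\gamma)=\operatorname{tr}\rho_{\rm c}(t)^2$ of the central system and, for two qubits, the concurrence $C(t,\gamma)$ [12].

The *dephasing case* means that the central qubit is not kicked and starts in an eigenstate of $\sigma_x$. Then
$$
P=\tfrac12\big(1+|f(t)|^2\big),\qquad f(t)=\langle U_-^{-t}U_+^t\rangle,\qquad U_\pm=U_{\rm env}e^{\mp i\lambda Z}, \tag{3}
$$
where $U_{\rm env}$ propagates the two coupled environments. For a self-dual far environment this reduces to
$$
f(t)=\langle 1,T_\lambda^t1\rangle,\qquad T_\lambda X=\mathcal U D_q\big(e^{-i\lambda Z}Xe^{-i\lambda Z}\big),\qquad \mathcal UX=U_{\rm e}XU_{\rm e}^\dagger . \tag{4}
$$

## 3. One qubit in a nested environment

The far environment is self-dual in sections 3.1–3.3.

### 3.1. The whole range of couplings

**Theorem 1.** *Take any near environment, any configuration of links, any $\lambda$, and any kick and pure initial state of the central qubit. Put $h=(1-P)/P$. For each $t$ there is a probability measure $\mu_t$ on $[0,1]$ such that, for $0<\gamma<\pi/2$,*
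$$
h(t,\gamma)=h(t,\tfrac\pi4)\int_0^1\frac{d\mu_t(x)}{x\tan^2\gamma+(1-x)\cot^2\gamma}. \tag{5}
$$
*Hence $h\tan^2\gamma$ is non-decreasing in $\gamma$, and $h\cot^2\gamma$ is non-increasing. In particular,*
$$
\tan^2\gamma\;h(t,\tfrac\pi4)\le h(t,\gamma)\le\cot^2\gamma\;h(t,\tfrac\pi4),\qquad 0<\gamma\le\tfrac\pi4, \tag{6}
$$
*and neither factor can be improved. In the dephasing case, the lifetime $\mathcal T=1+2\sum_{t\ge1}(2P-1)$ also satisfies (6) in place of $h$.*

*Proof.* Let $\mathcal U_{\rm ce}$ be conjugation by the Floquet operator of the qubit and the near environment, and let $\vec n$ be the initial Bloch vector. Then $2P-1=u(q)$, where
$$
u(q)=\sum_{a=x,y,z}\big\langle\sigma^{\rm c}_a,(\mathcal U_{\rm ce}D_q)^t\,\vec n\cdot\vec\sigma^{\rm c}\big\rangle^2 .
$$
This is a polynomial in $q$. Bessel's inequality and the contraction property give $|u(q)|\le1$ for complex $|q|\le1$.

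If $u(0)=1$, then $u\equiv1$ by the maximum principle and (5) is trivial. Otherwise $0\le u(0)<1$, so $|u|<1$ in the open disc. There $h=(1-u)/(1+u)$ is analytic with positive real part.

By Herglotz's theorem [13], a positive harmonic function on the disc is the Poisson integral of a positive measure. For real $q$ this reads
$$
h(q)=h(0)\int\frac{1-q^2}{|e^{i\theta}-q|^2}\,d\mu(\theta),
$$
with $\mu$ a probability measure. Put $q=\cos2\gamma$ and $x=\cos^2(\theta/2)$. The numerator is $4\sin^2\gamma\cos^2\gamma$ and the denominator is $4x\sin^4\gamma+4(1-x)\cos^4\gamma$. This gives (5). The two monotonicity statements hold for each $x$ separately, and they imply (6). Optimality is shown in section 3.3.

For the lifetime, write $|f(t)|^2=\langle\Omega,A^t\Omega\rangle$ with $A=T_\lambda\otimes T_{-\lambda}$ and $\Omega=1\otimes1$. The map $A$ is a contraction for complex $|q|\le1$. For $0<z<1$, the function $\langle\Omega,(1+zA)(1-zA)^{-1}\Omega\rangle$ is therefore analytic in $q$ with positive real part, and so obeys (6). For real $q$ it increases to $\mathcal T$ as $z\uparrow1$. ∎

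The reference value at $\gamma=\pi/4$ can often be computed, even when the near environment is not solvable.

**Corollary.** *Consider the dephasing case with $0<\gamma\le\pi/4$.*

*(i) Suppose the probed spin is linked and its kick has $|r|<1$. Then, whatever the rest of the near environment,*
$$
1-P(t,\gamma)\le 2\,\frac{1+|r|}{1-|r|}\,\lambda^2t\cot^2\gamma . \tag{7}
$$

*(ii) Suppose the near environment is a self-dual open chain of any length, probed at one end, with at least one link placed anywhere. For $0<\lambda<\pi/4$ put $\Gamma=-\ln\cos2\lambda$. Then*
$$
\tan^2\gamma\le\frac{h(t,\gamma)}{\tanh\Gamma t}\le\cot^2\gamma,\qquad \tan^2\gamma\le\frac{\mathcal T}{\coth\Gamma}\le\cot^2\gamma . \tag{8}
$$

*Proof.* At $q=0$ the forward and backward histories of a linked spin coincide. Given this history, the spins that it separates from the qubit undergo a trace-preserving evolution, so they drop out.

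(i) At $q=0$ only the probed spin remains. Its history is a stationary Markov chain with $\mathbb E\,s_ns_{n'}=r^{|n-n'|}$, and $f=\mathbb E\cos(2\lambda\sum_ns_n)$. Hence
$$
1-P(t,\tfrac\pi4)\le1-f\le2\lambda^2\,\mathbb E\Big(\sum_{n<t}s_n\Big)^2\le2\lambda^2t\,\frac{1+|r|}{1-|r|}.
$$
Since $1-P=h/(1+h)$, inequality (6) gives $1-P(t,\gamma)\le\cot^2\gamma\,[1-P(t,\pi/4)]$.

(ii) At $q=0$, remove the spins behind the linked spin closest to the qubit. By Lemma 1, the dephasing of that spin is reproduced by attaching a semi-infinite self-dual chain with a self-dual bond. The qubit is then linked with strength $\lambda$ to one semi-infinite self-dual chain. Lemma 1 now gives $f=\cos^t2\lambda$. So $h=\tanh\Gamma t$ and $\mathcal T=\coth\Gamma$ at $\gamma=\pi/4$, and Theorem 1 applies. ∎

For the kick of [5], the right side of (7) is below $2.1\,\lambda^2t\cot^2\gamma$.

Part (ii) excludes the decoherence-free limit for self-dual chains, because at fixed $\gamma$ and $\lambda$ the lifetime is bounded uniformly in the size. Kicking the qubit does not restore that limit. At $\gamma=\pi/4$ its Bloch vector is
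$$
\big[R_{\rm c}\operatorname{diag}(\cos2\lambda,\cos2\lambda,1)\big]^t\vec n \tag{9}
$$
for every length of the near chain. This tends to zero when $|r_{\rm c}|<1$, and the lower bound in (6) still holds.

### 3.2. Weak coupling of the central qubit

Let $\Pi=\lim_n n^{-1}\sum_{k<n}\mathcal U^k$ be the orthogonal projection onto the operators commuting with $U_{\rm e}$. Let
$$
v=\Pi Z
$$
be the conserved part of the coupling operator. At $\gamma=0$ it acts on the qubit as a static random field and causes decoherence at times of order $1/\lambda$. This is standard in the theory of fidelity decay [14]; see also (18) below. We make two assumptions.

**(A1)** Only multiples of the identity commute with $U_{\rm e}$ and with all linked $Z_j$.

**(A2)** $v\ne0$.

**Lemma 2.** *Both assumptions hold for the open chain with $J=1$ and $\vec b=(1,0,1)$, for every length $N$ and every probed spin, if an end spin is linked.*

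*Proof.* Say spin $N$ is linked. For (A1) it suffices to show that the algebra $\mathcal B$ generated by all $U_{\rm e}^nZ_NU_{\rm e}^{-n}$, $n\in\mathbb Z$, contains every operator. Note that $\mathcal B$ is invariant under conjugation by $U_{\rm e}^{\pm1}$.

If $Z_j\in\mathcal B$, then $U_{\rm e}Z_jU_{\rm e}^\dagger=KZ_jK^\dagger\in\mathcal B$. As $|r|<1$, these two generate all operators on spin $j$. If $\mathcal B$ contains all operators on spins $j,\dots,N$, it contains
$$
U_{\rm e}^\dagger(K\sigma_x^jK^\dagger)U_{\rm e}=\sigma_x^j\,e^{-2iJZ_j(Z_{j-1}+Z_{j+1})},
$$
where $Z_{N+1}=0$. Since $\sin2J\neq0$, it contains $Z_{j-1}$. Induction gives (A1).

For (A2) it suffices to show that $\operatorname{tr}(vU_{\rm e})=\operatorname{tr}(ZU_{\rm e})$ is non-zero. This trace is a Laurent polynomial in $x=e^{i}$ and $y=e^{i\sqrt2}$ with algebraic coefficients. Only the two aligned spin configurations contribute to the power $x^{-(N-1)}$. Its coefficient is $k_+^N-k_-^N$, where
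$$
k_\pm=\frac{y+y^{-1}}2\mp\frac{y-y^{-1}}{2\sqrt2}
$$
are the diagonal elements of the kick. The terms in $y^N$ do not cancel, so the Laurent polynomial is not zero. The algebraic numbers $i$ and $i\sqrt2$ are linearly independent over $\mathbb Q$. By the Lindemann–Weierstrass theorem [15], $x$ and $y$ are therefore algebraically independent, and the trace does not vanish. ∎

**Theorem 2.** *Consider the dephasing case and assume (A1) and (A2).*

*(a) For each $0<\gamma\le\pi/4$, as $\lambda\to0$ and uniformly in $t$,*
$$
P(t,\gamma)=\tfrac12\big(1+e^{-4\lambda^2S(\gamma)t}\big)+O(\lambda), \tag{10}
$$
*where*
$$
\frac{\|v\|^2}{2\nu}\cot^2\gamma\le S(\gamma)\le S(\tfrac\pi4)\cot^2\gamma . \tag{11}
$$
*The rate $S$ is strictly decreasing on some interval $(0,\gamma_0)$.*

*(b) Fix $\tau=\lambda t>0$ and let $t\to\infty$. Put $g=-t\ln\cos2\gamma\in[0,\infty]$. Uniformly in $0\le\gamma\le\pi/4$,*
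$$
P(t,\gamma)-\tfrac12\big(1+|\phi(\tau,g)|^2\big)\to0 .
$$
*Here $\phi(\tau,g)=\langle1,\exp(-g\,\Pi\mathcal N\Pi-2i\tau\,v\circ)\,1\rangle$ and $\phi(\tau,\infty)=1$, and $|\phi|\to1$ as $g\to\infty$.*

*(c) If $\tau\|v\|_\infty\le1/40$, then $\partial_g|\phi|^2>0$ for all $0<g<\infty$.*

Thus, at times of order $1/\lambda$, the purity rises on the scale $\gamma\sim\sqrt\lambda$ to a plateau at one. Part (a) describes the slower decay on that plateau. The constant in (c) does not depend on the size, spectrum or links of the near environment, and $\|v\|_\infty\le1$ always.

Some restriction on $\tau$ is necessary in (c). For a single near spin, $\phi(\tau,0)=\cos(2\tau\|v\|)$ returns to modulus one.

*Proof of (a).* If $T_0X=X$, then $\|D_qX\|=\|X\|$. This forces $\mathcal NX=0$ and then $\mathcal UX=X$. By (A1), and since $T_0$ is a contraction, $1$ is an algebraically simple eigenvalue. Its left and right eigenvectors are the identity. Let $Y$ be the unique traceless solution of $(1-T_0)Y=Z$; it is Hermitian.

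Second-order perturbation theory gives an eigenvector $1+O(\lambda)$ of $T_\lambda$ with eigenvalue
$$
\omega=1-2\lambda^2-4\lambda^2\langle Z,T_0Y\rangle+O(\lambda^3)=1-2\lambda^2S+O(\lambda^3),
$$
where, using $T_0Y=Y-Z$,
$$
S=2\langle Z,Y\rangle-1=\|Y\|^2-\|T_0Y\|^2=\langle Y,(1-D_q^2)Y\rangle . \tag{12}
$$
Because $T_\lambda$ is a contraction, $f(t)=\omega^t+O(\lambda)$ uniformly in $t$.

Since $\mathcal Uv=v$, we have $\|v\|^2=\langle v,Z\rangle=\langle v,(1-D_q)Y\rangle$. Cauchy–Schwarz and $0\le1-D_q\le1-D_q^2$ give
$$
\|v\|^4\le\langle v,(1-D_q)v\rangle\,S\le(1-q^\nu)\|v\|^2S\le2\nu\sin^2\gamma\,\|v\|^2S .
$$
This proves the lower bound in (11). In particular $S>0$, and (10) follows.

At fixed $x=\lambda^2t$, equation (10) gives $h\to\tanh(2Sx)$. Inserting this in (6) and letting $x\to0$ yields the upper bound in (11). Finally, $S$ is rational in $q$ and diverges as $q\uparrow1$, so it is strictly increasing in $q$ near $1$.

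*Proof of (b).* We use the usual averaging over fast motion (compare [16]). Write $T_\lambda=\mathcal Ue^{G/t}$ with $G=-g\mathcal N-2i\tau Z\circ$. Put $\bar G=\Pi G\Pi$ and $G_1=(1-\mathcal U)^{-1}\mathcal U(1-\Pi)G\Pi$, with the inverse taken on the range of $1-\Pi$. Expanding in $1/t$ gives
$$
T_\lambda(\Pi+G_1/t)=(\Pi+G_1/t)\,e^{\bar G/t}+O(t^{-2}),
$$
uniformly for bounded $g$. Both $T_\lambda$ and $e^{\bar G/t}$ are contractions, and $\Pi(Z\circ X)=v\circ X$ when $\Pi X=X$. Iterating $t$ times gives $f(t)=\phi+O(1/t)$ for bounded $g$.

For large $g$ we use Theorem 1. Part (a) gives $h(t,\pi/4)=O(1/t)$, and $\tan^2\gamma=\tanh(g/2t)\ge\min(g,t)/(3t)$. So (6) gives $1-P\le c/\min(g,t)$, with $c$ independent of $g$ and $t$. Letting $t\to\infty$ at fixed $g$ gives $1-|\phi|^2\le2c/g$. Together these estimates prove uniform convergence.

*Proof of (c).* We work in the algebra of operators commuting with $U_{\rm e}$. Put $L=g\,\Pi\mathcal N\Pi$, $w=-2i\tau v$ and $\beta=\|w\|_\infty\le1/20$. Define the seminorm
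$$
|X|^2=\langle X,LX\rangle=\frac g4\sum_j\nu_j\big\|[Z_j,X]\big\|^2 .
$$
It satisfies $|X^\dagger|=|X|$ and the Leibniz inequality
$$
|X\circ X'|\le|X|\,\|X'\|_\infty+\|X\|_\infty|X'| . \tag{13}
$$
The semigroup $e^{-sL}$ contracts $|\cdot|$. It also contracts $\|\cdot\|_\infty$, being an average of unitary conjugations. For a path $X(s)$, write $[\![X]\!]^2=\int_0^1|X(s)|^2ds$.

*Step 1: linear response and remainder.* Let $\psi'=-L\psi+w\circ\psi$ with $\psi(0)=1$, so that $\phi=\langle\psi(1)\rangle$. The Trotter formula gives $\|\psi\|_\infty\le1$. Duhamel's formula then shows that $\chi=\psi-1$ obeys $\|\chi(s)\|_\infty\le\beta s$, and that $\chi=\xi+\delta$ with
$$
\xi(s)=\int_0^se^{-uL}w\,du,\qquad \delta(s)=\int_0^se^{-(s-u)L}\big(w\circ\chi(u)\big)du .
$$
Since $\langle\xi\rangle=0$, we have $|\phi-1|\le\beta^2/2$. Put $M=[\![\xi]\!]$, $E=[\![\delta]\!]$ and $H=M+E\ge[\![\chi]\!]$. Assumptions (A1) and (A2) give $M>0$.

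*Step 2: the remainder is small relative to $M$.* Let $\alpha=\xi(1)$ and $\zeta=\int_0^1\xi(s)ds$. Then $w=\alpha+L\zeta$, and
$$
\|\alpha\|_\infty\le\beta,\qquad\|L\zeta\|_\infty\le2\beta,\qquad|\zeta|\le M,\qquad|\alpha|\le\sqrt3M .
$$
For the last bound, note that on an eigenspace $L=\ell$ the path $\xi$ is proportional to $p_\ell(s)=(1-e^{-\ell s})/\ell$, and $p_\ell(s)\ge s\,p_\ell(1)$ by concavity.

Split $\delta=\delta_1+\delta_2$ according to the sources $\alpha\circ\chi$ and $(L\zeta)\circ\chi$. By (13),
$$
[\![\delta_1]\!]\le\int_0^1\big(\sqrt3M\beta u+\beta|\chi(u)|\big)du\le\beta(M+H).
$$
The second part solves $\delta_2'=-L\delta_2+(L\zeta)\circ\chi$ with $\delta_2(0)=0$, and $\|\delta_2\|_\infty\le\beta^2$. Taking the inner product with $\delta_2$, integrating and using (13) gives
$$
[\![\delta_2]\!]^2\le\int_0^1\operatorname{Re}\langle\delta_2\circ\chi^\dagger,L\zeta\rangle\,ds\le M\big(\beta[\![\delta_2]\!]+\beta^2H\big).
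$$
Hence $[\![\delta_2]\!]\le\beta M+\beta\sqrt{MH}\le\beta(3M+H)/2$. Adding the two parts gives $E\le\beta(4M+\tfrac32E)$, so
$$
E\le\tfrac8{37}M. \tag{14}
$$

*Step 3: the sign of the derivative.* The generator $-L+w\circ$ is symmetric for the bilinear form $\langle XX'\rangle$. Using this, $L1=0$ and $\xi^\dagger=-\xi$, we get
$$
g\,\partial_g\phi=-\int_0^1\langle\chi(1-s)^\dagger,L\chi(s)\rangle\,ds=B+\Delta,\qquad B=\int_0^1\langle\xi(1-s),L\xi(s)\rangle\,ds .
$$
By (14), the modulus of $\Delta$ is at most $2ME+E^2<0.48M^2$.

Moreover $B\ge M^2/2$. Indeed, on each eigenspace of $L$,
$$
\ell^3\!\int_0^1\!\big[2p_\ell(s)p_\ell(1-s)-p_\ell(s)^2\big]ds=\ell+2\ell e^{-\ell}-2(1-e^{-\ell})-\tfrac12(1-e^{-2\ell}).
$$
The right side vanishes at $\ell=0$ and has derivative $2e^{-\ell}(\sinh\ell-\ell)\ge0$.

Since $|\phi|\le1$ and $\operatorname{Re}\phi\ge1-1/800$, we conclude that
$$
\tfrac12g\,\partial_g|\phi|^2=\operatorname{Re}\big[\bar\phi\,(B+\Delta)\big]\ge(0.499-0.48)M^2>0 .\qquad∎
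$$

### 3.3. Number and position of the connections

Suppose all $\nu$ links end on the same near spin. By (2), they act exactly like one link of strength $\gamma_{\rm eff}$, where
$$
\cos2\gamma_{\rm eff}=\cos^\nu2\gamma .
$$
For small $\nu\gamma^2$ this gives $\gamma_{\rm eff}\simeq\sqrt\nu\,\gamma$, the scaling observed in [5].

The shape of the plateau can be computed in a family of examples. Let the near environment consist of the probed spin and $k$ semi-infinite self-dual arms, attached to it by bonds $J$. Let $\nu$ links end on the probed spin. By Lemma 1, arms and links together multiply its transverse components by
$$
Q=\cos^k2J\,\cos^\nu2\gamma
$$
in each period. Write its kick as $a_0-i\vec a\cdot\vec\sigma$, and assume $|Q|<1$ and $0<a_\perp^2=a_x^2+a_y^2<1$.

On traceless operators, $T_0=R\operatorname{diag}(Q,Q,1)$. The determinant of $1-T_0$ is $(1-r)(1-Q^2)\neq0$, and its $zz$ cofactor is $1-Q(R_{xx}+R_{yy})+Q^2r$. We insert $r=1-2a_\perp^2$ and $R_{xx}+R_{yy}=2(a_0^2-a_z^2)$. The perturbation argument of Theorem 2(a) then gives (10) with
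$$
S=\frac{a_0^2}{a_\perp^2}\,\frac{1-Q}{1+Q}+\frac{a_z^2}{a_\perp^2}\,\frac{1+Q}{1-Q}. \tag{15}
$$

**Optimality of (6).** Take $k=0$ and $\nu=1$. Then $S\propto\cot^2\gamma$ if $a_0=0$, and $S\propto\tan^2\gamma$ if $a_z=0$. The ratio $h(t,\gamma)/h(t,\pi/4)$ tends to $S(\gamma)/S(\pi/4)$ when we let $\lambda\to0$ at fixed $\lambda^2t$, and then $\lambda^2t\to0$. So both factors in (6) are approached.

**Three shapes.** Give the probed spin the kick of [5] and bonds $J=1$. Then $a_z^2/a_\perp^2=1$ and $a_0^2/a_\perp^2=2\cot^2\sqrt2<0.05$, so $S$ increases with $Q$ for $|Q|\le1/2$. With two arms, $Q=\cos^2(2)\cos^\nu2\gamma$. As a function of $\gamma\in(0,\pi/2)$, the purity (10) is then

- flat, if the probed spin carries no link;
- symmetric with a maximum at $\pi/4$, if it carries a positive even number of links;
- increasing and asymmetric, if it carries an odd number.

These match the descriptions of the three behaviours reported in [5]. We have not shown that the same rule sorts their finite samples.

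**Reversal.** With one arm, $Q=\cos(2)\cos^\nu2\gamma$ is negative on $(0,\pi/4)$, and for $\nu\ge1$ the rate *increases* with $\gamma$ there. A stronger coupling to the far environment therefore does not slow decoherence in every configuration.

### 3.4. Finite far environments without self-duality

**Theorem 3.** *Consider the dephasing case. Fix a near environment and a set of linked spins satisfying (A1) and (A2), far-chain parameters with $\eta>0$, and $\gamma$ with $\sin2\gamma\ne0$. For every $\varepsilon>0$ there are integers $m$ and $\nu_0$, independent of $\lambda$, with the following property. If each linked spin carries at least $\nu_0$ links, and the links are separated up to time $m$, then*
$$
1-P(t,\gamma)\le\varepsilon\,\big[1-P(t,0)\big]\qquad\text{for } m^2\le t\le\frac{\|v\|}{2\lambda}. \tag{16}
$$

By Lemma 2, this applies when both environments have the parameters of [5]. The far chain is finite and its length does not depend on $\lambda$, so $t$ may exceed that length by any factor.

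*Proof.* Let $Z(n)=U_{\rm env}^{-n}ZU_{\rm env}^n$, $\Sigma_n=\sum_{k<n}Z(k)$ and $W_n=U_-^{-n}U_+^n$. The operator $W_n$ is a product of $2n$ factors $e^{-i\lambda Z(k)}$, with each $k<n$ occurring twice. Taylor's formula and (3) give
$$
\|W_n-1+2i\lambda\Sigma_n\|\le2\lambda^2n^2,\qquad 2(1-P)=\|W_t-\langle W_t\rangle\|^2 . \tag{17}
$$
At $\gamma=0$ we have $\|\Sigma_t\|\ge\|\Pi\Sigma_t\|=t\|v\|$. For $\lambda t\le\|v\|/2$ it follows that
$$
2\big[1-P(t,0)\big]\ge\big(2\lambda t\|v\|-2\lambda^2t^2\big)^2\ge\lambda^2t^2\|v\|^2 . \tag{18}
$$

Now switch on $\gamma$ and fix $m$. For $n<m$, the correlation $c_n=\langle Z(n)Z\rangle$ is a fixed finite sum over pairs of near-spin histories, weighted by the link factors of Lemma 1. Pairs that agree on all linked spins have weight one. By (1), all other weights have modulus at most
$$
(1-\eta^{m-1}\sin^22\gamma)^{\nu_0/2}.
$$
Hence $c_n\to\langle Z,T_0^nZ\rangle$ as $\nu_0\to\infty$, with $T_0$ taken at $q=0$.

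Let $Y$ be as in (12) at $q=0$, and put $A=4\|Y\|\ge2$. In the limit,
$$
\sum_{k\le j}c_k=\langle Z,(1-T_0^{j+1})Y\rangle\le A/2 .
$$
Since $\|\Sigma_n\|^2=2\sum_{j<n}\sum_{k\le j}c_k-n$, a sufficiently large $\nu_0$ ensures $\|\Sigma_n\|^2\le Am$ for all $n\le m$.

In the range (16) we have $\lambda m^2\le1/2$. So (17) gives $\|W_n-1\|\le3\lambda\sqrt{Am}$ for $n\le m$. The quantity $\|W_n-1\|=\|U_+^n-U_-^n\|$ is subadditive in $n$. Cutting $t$ into at most $2t/m$ pieces of length at most $m$, we obtain
$$
2\big[1-P(t,\gamma)\big]\le\|W_t-1\|^2\le36A\lambda^2t^2/m .
$$
Comparison with (18) proves (16) for $m\ge36A/(\varepsilon\|v\|^2)$. ∎

The same estimate on histories applies to $P$ itself at fixed $t$ and $\lambda$. As the number of separated links on each linked spin grows, $P(t,\gamma)$ tends to one and the same value, that of $q=0$, for every $\gamma$ with $\sin2\gamma\neq0$. A saturation of this kind was observed in [5].

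## 4. Two qubits as central system

Let the central system start in a Bell state, with one qubit coupled as before and the other an uncoupled spectator. In the dephasing case $C=|f|$ and $P=(1+C^2)/2$. Theorems 2 and 3 therefore prove the protection of entanglement as well. When the coupled qubit is kicked, purity no longer determines concurrence, and a separate argument is needed.

**Theorem 4.** *Let the far environment be self-dual. For any near environment, links, central kick, $\lambda$ and $t$, and for $0<\gamma\le\gamma'<\pi/2$,*
$$
\frac{\tan^2\gamma}{\tan^2\gamma'}\big[1-C(t,\gamma')\big]\le1-C(t,\gamma)\le\frac{\tan^2\gamma'}{\tan^2\gamma}\big[1-C(t,\gamma')\big]. \tag{19}
$$

*Proof.* The channel on the coupled qubit is unital, with Bloch matrix
$$
\Lambda_{ab}(q)=\langle\sigma_a^{\rm c},(\mathcal U_{\rm ce}D_q)^t\sigma_b^{\rm c}\rangle .
$$
The state of the pair has maximally mixed marginals, so it is Bell-diagonal up to local unitaries. Wootters' formula [12] then gives $C=\max(0,2\mathcal F-1)$, where
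$$
\mathcal F=\max_{O\in SO(3)}\tfrac14\big(1+\operatorname{tr}O^T\Lambda\big)
$$
is the largest overlap with a maximally entangled state. Therefore
$$
1-C=\min\Big\{1,\ \min_{O\in SO(3)}\tfrac12\big(3-\operatorname{tr}O^T\Lambda(q)\big)\Big\}.
$$
For complex $|q|\le1$ the matrix $\Lambda(q)$ is a contraction, so $3-\operatorname{tr}O^T\Lambda(q)$ has non-negative real part. As in Theorem 1, it has a representation of the form (5), and hence satisfies (19) for each $O$. The constant $1$ satisfies (19) too, and taking minima preserves these inequalities. ∎

As an example, take the self-dual near chain of part (ii) of the Corollary. At $\gamma=\pi/4$, equation (9) describes independent phase flips with probability $\sin^2\lambda$ per period. Thus $\mathcal F\ge\cos^{2t}\lambda\ge1-\lambda^2t$, and Theorem 4 gives
$$
C(t,\gamma)\ge1-2\lambda^2t\cot^2\gamma,\qquad0<\gamma\le\pi/4 .
$$
Sudden death of entanglement cannot occur before $t=\tan^2\gamma/(2\lambda^2)$, for any central kick, chain length or position of the links.

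## 5. Conclusions

We have proved that a far environment protects the purity and concurrence of a weakly coupled central system, for interacting near environments that include the open chains of [5] at every length. With a self-dual far environment, the decay rate is of order $\lambda^2\cot^2\gamma$ throughout $0<\gamma\le\pi/4$. No near environment can make $(1-P)/P$ vary faster with $\gamma$ than $\tan^{\pm2}\gamma$. For self-dual chains the decoherence-free limit is not reached, and in a solvable configuration the effect changes sign.

Two restrictions remain. Strict monotonicity is proved only in the weak-coupling regimes of Theorem 2, and the constant $1/40$ has not been optimized. Away from self-duality, our proof needs a number of links exponential in $m$. A single link to a far chain that is not self-dual, as in the basic sixteen-spin environment of [5], is still understood only numerically.

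## References

[1] P Zanardi and L Campos Venuti, *Phys. Rev. Lett.* **113**, 240406 (2014).

[2] H J Moreno, T Gorin and T H Seligman, Improving coherence with nested environments, arXiv:1502.04143.

[3] T Gorin, H J Moreno and T H Seligman, A generalized fidelity amplitude for open systems, arXiv:1509.03596.

[4] J M Torres and T H Seligman, *New J. Phys.* **19**, 113016 (2017), arXiv:1601.07860.

[5] C González-Gutiérrez, E Villaseñor, C Pineda and T H Seligman, Stabilizing coherence with nested environments: a numerical study using kicked Ising models, arXiv:1512.07683.

[6] M Akila, D Waltner, B Gutkin and T Guhr, *J. Phys. A* **49**, 375101 (2016).

[7] B Bertini, P Kos and T Prosen, *Phys. Rev. Lett.* **121**, 264101 (2018).

[8] A Lerose, M Sonner and D A Abanin, *Phys. Rev. X* **11**, 021040 (2021), arXiv:2009.10105.

[9] P W Anderson, *J. Phys. Soc. Japan* **9**, 316 (1954); R Kubo, *J. Phys. Soc. Japan* **9**, 935 (1954).

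[10] T Schuster and A Elben, Probing the classical complexity of quantum dynamics experiments, arXiv:2609.31830.

[11] T Prosen, *Phys. Rev. E* **65**, 036208 (2002).

[12] W K Wootters, *Phys. Rev. Lett.* **80**, 2245 (1998).

[13] P L Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970), chapter 1.

[14] T Gorin, T Prosen, T H Seligman and M Žnidarič, *Phys. Rep.* **435**, 33 (2006).

[15] A Baker, *Transcendental Number Theory* (Cambridge University Press, 1975), chapter 1.

[16] E B Davies, *Commun. Math. Phys.* **39**, 91 (1974); P Facchi, D A Lidar and S Pascazio, *Phys. Rev. A* **69**, 032314 (2004).
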